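\documentclass[a4paper, 10pt]{article}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def \no {\noindent}
\def \sm {\setminus}
\def \es {\emptyset}

\newenvironment{proof}%
{\noindent {\setcounter{equation}{0}\it Proof. }}{\hfill$\Box$\vspace{2ex}}

\def\longbox#1{\parbox{0.85\textwidth}{#1}}

\begin{document}

\title{A Short Proof of Four Polynomial Cases\\ for the Vertex Coloring Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Karthick, Maffray and Pastor proved that Weighted Vertex Coloring is
polynomial for ($P_5$, banner)-free, ($P_5$, dart)-free, ($P_5$,
bull)-free and (fork, bull)-free graphs.  We give a short,
self-contained proof of all four cases, by examining the neighbors and
non-neighbors of one well-chosen vertex.  The proof uses neither the
Strong Perfect Graph Theorem nor the ellipsoid method, and the
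resulting algorithms are combinatorial.
\end{abstract}

\section{Introduction}

A \emph{coloring} of a graph is a partition of its vertices into stable
sets, and the \textsc{Vertex Coloring} (VC) problem asks for a coloring
with as few sets as possible.  A graph is \emph{$(H_1,\ldots,H_k)$-free}
if none of its induced subgraphs is isomorphic to one of the $H_i$.
Kr\'al et al.~\cite{Kral} determined the complexity of the VC problem
for every class defined by one forbidden graph.  The same question for
two forbidden graphs is posed in the survey of Golovach et
al.~\cite{survey}.

In the \textsc{Weighted Vertex Coloring} (WVC) problem each vertex $x$
of $G$ carries a positive integer weight $w(x)$; vertices of weight
zero are deleted whenever they arise.  A \emph{weighted coloring} is a
list of stable sets, called \emph{color classes}, that covers each
vertex $x$ at least $w(x)$ times.  One seeks a shortest such list, and
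its length is denoted by $\chi_w(G)$.  As in \cite{KMP}, the input size
is $|V(G)|+|E(G)|+W$, where $W$ is the total weight.  Karthick, Maffray
and Pastor proved the following.

\begin{theorem}[\cite{KMP}]\label{thm:main}
There is a polynomial-time algorithm for the WVC problem in each of
these classes:
\begin{itemize}
\item ($P_5$, banner)-free graphs,
\item ($P_5$, dart)-free graphs,
\item ($P_5$, bull)-free graphs,
\item (fork, bull)-free graphs.
\end{itemize}
\end{theorem}

Their proof consists of six structure theorems, each obtained by
studying how the vertices attach to an induced cycle or path of the
graph or of its complement.  It also relies on the Strong Perfect Graph
Theorem \cite{spgt}, on the ellipsoid-based coloring of perfect graphs
\cite{GLS}, on an algorithm from \cite{CHMW}, and on several earlier
lemmas about bull-free graphs.

Related structural results are known for the individual classes.
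Ho\`ang \cite{Hoang} treated (banner, odd hole)-free graphs.  Brause,
Gei{\ss}er and Schiermeyer \cite{BGS} combined homogeneous sets and
clique cutsets to show that critical ($P_5$, banner)-free graphs have
no stable set of size three.  Both papers go through perfect graphs.
Belavadi and Ho\`ang \cite{BH} recently showed that a prime ($P_5$,
bull)-free graph with a stable set of size three is bipartite.  They
analyze holes and dominoes in the complement and then apply a theorem
on (house, hole, domino)-free graphs.  Prime (fork, bull)-free graphs
were studied for the stable set problem by De~Simone \cite{DS} and by
Brandst\"adt, Ho\`ang and Le \cite{BHL}.

In this paper we prove Theorem~\ref{thm:main} without quoting any
structural result.  Let $G$ be a prime graph with a stable set of size
three.  Then $G$ has a vertex $v$ whose non-neighbors induce a
connected graph that is not complete.  From this vertex, a few lines
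give a clique cutset if $G$ is ($P_5$, banner)-free or ($P_5$,
bull)-free, whether or not $G$ is perfect.  If $G$ is (fork,
bull)-free, then either $G$ is a path or a cycle, or $v$ lies in an
explicit class of an optimal coloring.  If $G$ is ($P_5$, dart)-free
and contains a banner, we look instead at the center of a claw, and
find that $G$ has a clique cutset or bounded size.  The only facts that
we take from the literature are that a maximum matching \cite{Edmonds},
a proper homogeneous set \cite{MS} and a clique cutset \cite{Tarjan}
can each be found in polynomial time, when they exist.

\section{Notation and preliminaries}

We write $P_n$ for the path on $n$ vertices, and $P_3+K_1$ for a $P_3$
together with an isolated vertex.  A graph is $P_3$-free exactly when
its components are cliques.  A \emph{triad} is a stable set of size
three.  The \emph{banner} is a four-cycle with one pendant vertex.  The
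\emph{dart} is $P_3+K_1$ with a fifth vertex adjacent to the other
four.  Adding to a path $a$-$b$-$c$-$d$ a vertex adjacent only to $b$
gives the \emph{fork}, and adding a vertex adjacent only to $b$ and $c$
gives the \emph{bull}.

The set of neighbors of $v$ is $N(v)$.  We identify a set $X\subseteq
V(G)$ with the subgraph $G[X]$ that it induces.  The set $X$ is
\emph{anticonnected} if it is connected in the complement of $G$, and
its \emph{anticomponents} are its components in the complement.  A
vertex outside $X$ is \emph{complete} to $X$ if it is adjacent to all
of $X$, \emph{anticomplete} to $X$ if it is adjacent to none of $X$,
and \emph{mixed} on $X$ otherwise.  A set is complete (anticomplete) to
$X$ if all its vertices are.  We often use the fact that a vertex mixed
on a connected set is mixed on two adjacent vertices of that set, and
a vertex mixed on an anticonnected set is mixed on two non-adjacent
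vertices of it.

A set $X$ is \emph{homogeneous} if no vertex is mixed on it, and
\emph{proper} if $2\le |X|<|V(G)|$.  A graph is \emph{prime} if it has
no proper homogeneous set.  A prime graph on three or more vertices is
connected and anticonnected.  A \emph{clique cutset} is a clique whose
deletion leaves a disconnected graph.

The first lemma is Olariu's theorem on paw-free graphs \cite{Olariu},
stated in the complement.  We include a proof for completeness.

\begin{lemma}\label{lem:paw}
An anticonnected $(P_3+K_1)$-free graph that contains a triad is
$P_3$-free.
\end{lemma}
\begin{proof}
Extend the triad to a maximal $P_3$-free set $X$.  Its components are
cliques, and there are at least three of them.  Suppose that some
$z\notin X$ has a non-neighbor $a\in X$.  As there is no $P_3+K_1$, the
vertex $z$ has neighbors in at most one of the components that avoid
$a$.  So $z$ is anticomplete to some component $Q$.  But $X\cup\{z\}$
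contains a $P_3$, and this forms a $P_3+K_1$ with a vertex of $Q$.
Hence every vertex outside $X$ is complete to $X$.  Since the graph is
anticonnected, there is no such vertex.
\end{proof}

The next lemma provides our starting vertex.  It is a variant of the
existence of \emph{moplexes}, due to Berry and Bordat \cite{BB}; see
\cite{ACTV} for other uses of these in hereditary classes.

\begin{lemma}\label{lem:v}
Every prime graph $G$ that contains a triad has a vertex $v$ such that
the set $B=V(G)\sm(N(v)\cup\{v\})$ is connected and is not a clique,
and every vertex of $N(v)$ has a neighbor in $B$.
\end{lemma}
\begin{proof}
Being connected and not complete, $G$ contains a $P_3$, so by
Lemma~\ref{lem:paw} it contains a $P_3+K_1$.  Extend the $P_3$ of the
latter to a connected set $B$, maximal subject to the set $R$ of
vertices anticomplete to $B$ being non-empty.  A vertex outside $B\cup
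R$ has a neighbor in $B$, so by maximality it is complete to $R$.  Thus
$R$ is homogeneous, and its unique vertex $v$ is as required.
\end{proof}

Note that $B$ has an anticomponent $D$ with $|D|\ge 2$.  Since $G$ is
prime, some vertex is mixed on $D$, and every such vertex lies in
$N(v)$.

The last preliminary result collects the standard reductions.

\begin{theorem}\label{thm:red}
Let $\cal X$ be a class of graphs closed under taking induced
subgraphs.  Suppose that for every weighted graph in $\cal X$ that is
prime, contains a triad and has no clique cutset, one can find in
polynomial time either an optimal weighted coloring or one class of
such a coloring.  Then the WVC problem is polynomial in $\cal X$.
\end{theorem}
\begin{proof}
Given $G\in{\cal X}$ and $w$, we apply the first rule that fits.
\begin{enumerate}
\item[(a)] \emph{$G$ has no triad.}  Replace each vertex $x$ by a
clique of size $w(x)$.  The stable sets of the new graph have size at
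most two, so a maximum matching of its complement gives an optimal
coloring.

\item[(b)] \emph{$G$ has a proper homogeneous set $X$.}  Color $G[X]$
recursively, with $k$ classes.  Delete all of $X$ from $G$ except one
vertex $x$, give $x$ weight $k$, and color this graph recursively.
Then substitute the $k$ classes of $G[X]$ for $k$ occurrences of $x$.
The result is optimal, since in any weighted coloring of $G$ at least
$k$ classes meet $X$, and their parts in $X$ can be replaced by $x$.

\item[(c)] \emph{$G$ has a clique cutset $K$.}  Split $V(G)\sm K$ into
non-empty sets $A_1,A_2$ anticomplete to each other.  Color $G[A_1\cup
K]$ and $G[A_2\cup K]$ recursively, and shrink the classes so that each
$x$ is covered exactly $w(x)$ times.  Reorder the two lists so that
they agree on $K$, and take their termwise union.

\item[(d)] \emph{Otherwise} use the hypothesis.  If it yields a single
class $I$, decrease the weights on $I$ by one, color recursively, and
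add $I$.
\end{enumerate}
Let $n=|V(G)|$.  The number of vertices plus the total weight drops in
every recursive call, so the depth is at most $n+W$.  The two graphs
produced in (b) or (c) intersect in a clique.  Hence, at any given
depth, each non-adjacent pair of $G$ occurs in at most one call.  A
call with no such pair ends by rule (a).  So there are $O(n^2(n+W))$
calls.
\end{proof}

\section{WVC for ($P_5$, banner)-free graphs}

We begin with this class because it is needed in the next section.

\begin{theorem}\label{thm:banner-alg}
The WVC problem is polynomial for ($P_5$, banner)-free graphs.
\end{theorem}

It rests on the following structure theorem.

\begin{theorem}\label{thm:banner}
Every prime ($P_5$, banner)-free graph $G$ that contains a triad has a
clique cutset.
\end{theorem}
\begin{proof}
Take $v$ and $B$ as in Lemma~\ref{lem:v}, and an anticomponent $D$ of
$B$ with $|D|\ge 2$.  Let $U$, $C$ and $R$ be the sets of vertices that
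are respectively mixed on, complete to and anticomplete to $D$.  So
$\es\neq U\subseteq N(v)$ and $v\in R$.  We claim that:
\begin{equation}\label{ba1}
\mbox{Each $u\in U$ is adjacent to every other vertex of $V(G)\sm D$.}
\end{equation}
Proof: Pick non-adjacent $x,y\in D$ such that $u$ is adjacent to $x$
and not to $y$.  Suppose that $u$ has a non-neighbor $t\notin D$.  If
$t\in B$, then $v$-$u$-$x$-$t$-$y$ is an induced $P_5$.  So $t\in
N(v)$.  Then $t$ is not adjacent to $y$, for otherwise $\{u,v,t,x,y\}$
induces a $P_5$ or a banner.  Hence $x$ has a neighbor in $\{u,t\}$ and
$y$ has none.  Since $B$ is connected, it contains adjacent vertices
$p,q$ such that $p$ has a neighbor in $\{u,t\}$ and $q$ has none.  But
then $\{u,v,t,p,q\}$ induces a $P_5$ or a banner.  Thus (\ref{ba1})
holds.

\medskip

The second claim uses anticomponents in the same way as
\cite[Section~3]{BGS}.
\begin{equation}\label{ba2}
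\mbox{$C$ is a clique.}
\end{equation}
Proof: Suppose that $C$ has an anticomponent with at least two
vertices.  Some vertex $r$ is mixed on it, and $r\in R$ by (\ref{ba1}).
Say $r$ is mixed on the non-adjacent vertices $c,c'\in C$.  Then, for
any non-adjacent $x,y\in D$, the set $\{c,x,c',y,r\}$ induces a banner.
Thus (\ref{ba2}) holds.

\medskip

By (\ref{ba1}) and (\ref{ba2}), $U\cup C$ is a clique, and it separates
$D$ from $R$.
\end{proof}

\no{\it Proof of Theorem~\ref{thm:banner-alg}.}  By
Theorem~\ref{thm:banner}, the hypothesis of Theorem~\ref{thm:red} holds
vacuously. \hfill$\Box$

\section{WVC for ($P_5$, dart)-free graphs}

\begin{theorem}\label{thm:dart-alg}
The WVC problem is polynomial for ($P_5$, dart)-free graphs.
\end{theorem}

Here the structure theorem allows finitely many exceptions.

\begin{theorem}\label{thm:dart}
Let $G$ be a prime ($P_5$, dart)-free graph that contains a triad and
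has no clique cutset.  Then $|V(G)|\le 30$.
\end{theorem}
\begin{proof}
Call a vertex a \emph{center} if its neighborhood contains a triad.  By
Theorem~\ref{thm:banner}, $G$ contains a banner, so it has a center.
Since $G$ is dart-free, every neighborhood is $(P_3+K_1)$-free.  Our
first claim is essentially the reduction to ``friendly'' graphs of
Chv\'atal, Fonlupt, Sun and Zemirline \cite{CFSZ}.
\begin{equation}\label{d1}
\mbox{The neighborhood of every center is $P_3$-free.}
\end{equation}
Proof: Let $x$ be a center, and let $D$ be an anticomponent of $N(x)$
that contains a triad.  By Lemma~\ref{lem:paw} it suffices to show that
$D=N(x)$.  In the set of vertices complete to $D$, let $K$ be the
component containing $x$.  If $D\neq N(x)$, then $|K|\ge 2$, so there
are adjacent $t,t'\in K$ and a vertex $z\notin K$ adjacent to $t$ and
not to $t'$.  Now $z$ is neither in $D$ nor complete to $D$.  So
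$D\cup\{z\}$ is an anticonnected subset of $N(t)$, and it is $P_3$-free
by Lemma~\ref{lem:paw}.  Hence $z$ has two non-neighbors $a,b$ in the
triad, and $\{t,a,t',b,z\}$ induces a dart.  Thus (\ref{d1}) holds.

\medskip

Fix a center $x$ whose degree is largest among all centers.  Let
$N=N(x)$ and $M=V(G)\sm(N\cup\{x\})$.  By (\ref{d1}), the components of
$N$ are cliques, and there are at least three of them.  The
\emph{trace} of $z\in M$ is $T(z)=N(z)\cap N$.  We have $T(z)\neq N$,
for otherwise $z$ is a center, so $N(z)=N$ and $\{x,z\}$ is
homogeneous.  The following holds because $y$-$a$-$x$-$b$-$z$ is not an
induced $P_5$:
\begin{equation}\label{d2}
\longbox{Let $y,z\in M$.  If some $a\in T(y)\sm T(z)$ and $b\in T(z)\sm
T(y)$ are non-adjacent, then $y$ and $z$ are adjacent.}
\end{equation}
In the other direction:
\begin{equation}\label{d3}
\longbox{If $y,z\in M$ are adjacent and $T(y)\neq T(z)$, then $T(y)\cup
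T(z)=N$ and $T(y)\cap T(z)$ is a clique, possibly empty.}
\end{equation}
Proof: Let $a\in N$ be mixed on $\{y,z\}$.  Every $b\in N$ outside the
component of $a$ lies in $T(y)\cup T(z)$, for otherwise $\{b,x,a,y,z\}$
induces a $P_5$.  In particular $T(y)\cup T(z)$ meets every component
of $N$.  If $T(y)\cap T(z)$ meets two components, then both $N(y)$ and
$N(z)$ contain a $P_3$, while one of $y,z$ has a neighbor in a third
component and is a center.  This contradicts (\ref{d1}).  So $T(y)\cap
T(z)$ lies within one component.  Hence some vertex of $N$ outside the
component of $a$ is also mixed on $\{y,z\}$.  Using it in place of $a$
shows that $T(y)\cup T(z)$ contains the component of $a$ too.  Thus
(\ref{d3}) holds.

\begin{equation}\label{d4}
\mbox{Distinct vertices of $M$ have distinct traces.}
\end{equation}
Proof: Suppose that $y,z\in M$ satisfy the conclusion of (\ref{d3}).
Since no trace equals $N$, the sets $T(y)\sm T(z)$ and $T(z)\sm T(y)$
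are non-empty.  Their union meets at least two components of $N$, so
they are not complete to each other, and $y,z$ are adjacent by
(\ref{d2}).  Together with (\ref{d3}), this shows that the adjacency
of two vertices with different traces depends only on the traces.  So
the vertices with a given trace form a homogeneous set.  Thus
(\ref{d4}) holds.

\begin{equation}\label{d5}
\mbox{Every trace is a stable set.}
\end{equation}
Proof: Suppose that $z\in M$ has two neighbors $q,q'$ in a component
$Q$ of $N$.  Some $y\in M$ is mixed on $\{q,q'\}$; say $y$ is adjacent
to $q$.  Since $N(q)$ contains the path $x$-$q'$-$z$, the vertex $q$ is
not a center, so its neighbors in $M$ are pairwise adjacent.  Hence
$N(z)$ contains the path $y$-$q$-$q'$, and $z$ is not a center either.
If some $b$ lies in $T(z)\sm Q$, then $b\notin T(y)$ by (\ref{d3}), and
$\{b,y,q'\}$ is a triad in $N(z)$.  So $T(z)\subseteq Q$.

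Now let $t\in M$ have a neighbor in $N\sm Q$.  Then $t$ is adjacent to
$z$: we saw this above if $t$ is adjacent to $q$, and otherwise it
follows from (\ref{d2}).  By (\ref{d3}), $t$ is complete to $N\sm Q$.
So $N\sm Q$ is a proper homogeneous set, a contradiction.  Thus
(\ref{d5}) holds.

\begin{equation}\label{d6}
\mbox{$M$ is not a stable set.}
\end{equation}
Proof: Suppose that it is.  As $G$ has no clique cutset, no
neighborhood is a clique.  So every vertex of $N$ lies in a trace, and
every trace has at least two vertices.  Choose $z\in M$ with $|T(z)|$
minimum.  If all vertices of $T(z)$ are isolated in $G[N]$, then by
(\ref{d2}) every trace contains $T(z)$, and $T(z)$ is a proper
homogeneous set.  So some component $Q$ of $N$ contains a vertex $q\in
T(z)$ and another vertex $q'$, say $q'\in T(z')$.  By (\ref{d5}) and
(\ref{d2}), $T(z)\sm Q=T(z')\sm Q$.  Any $y\in M$ is non-adjacent to
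$q$ or to $q'$, so (\ref{d2}), applied with $z$ or with $z'$, gives
$T(y)\sm Q\subseteq T(z)\sm Q$.  Equality holds, by (\ref{d5}) and the
choice of $z$.  As the traces cover $N$, they all contain $N\sm Q$,
which is therefore a proper homogeneous set.  Thus (\ref{d6}) holds.

\medskip

Choose adjacent $z,z'\in M$, with a common neighbor in $N$ if possible.
Let $A$ be the set of isolated vertices of $G[N]$ that are not in
$T(z')$.  By (\ref{d3}) and (\ref{d4}), $A\subseteq T(z)$.  We claim
that:
\begin{equation}\label{d7}
|A|\le 1.
\end{equation}
Proof: Otherwise some $y\in M\sm\{z,z'\}$ has a neighbor $a$ and a
non-neighbor $b$ in $A$.  Since $b\notin T(y)\cup T(z')$, the vertices
$y,z'$ are non-adjacent by (\ref{d3}).  Since $a\in T(y)\sm T(z')$ has
no neighbor in $N$, (\ref{d2}) gives $T(z')\subseteq T(y)$.  In
particular $T(y)$ contains the non-empty set $N\sm T(z)$.  As $b\in
T(z)\sm T(y)$, the vertices $y,z$ are adjacent by (\ref{d2}).  They
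have the common neighbor $a$, so by our choice $z,z'$ also have a
common neighbor $d\in N$.  But then $a$ and $d$ are distinct
non-adjacent vertices of $T(y)\cap T(z)$, contrary to (\ref{d3}).  Thus
(\ref{d7}) holds.

\medskip

By (\ref{d3})--(\ref{d5}), $N$ is the union of the stable sets $T(z)$
and $T(z')$, which share at most one vertex.  By (\ref{d7}) and the
symmetry between $z$ and $z'$, the graph $G[N]$ has at most three
isolated vertices.  Every other component of $N$ is an edge on which
$z$ is mixed.  There is at most one such edge, since two of them would
induce a $P_5$ with $z$.  So $|N|\le 5$, and $N$ has at most $2^3\cdot
3=24$ stable subsets.  By (\ref{d4}) and (\ref{d5}), $|V(G)|\le
1+5+24$.
\end{proof}

\no{\it Proof of Theorem~\ref{thm:dart-alg}.}  By
Theorems~\ref{thm:red} and~\ref{thm:dart}, it suffices to treat graphs
with at most $30$ vertices.  There are then at most $(W+1)^{30}$
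integer functions $f$ with $0\le f\le w$.  We color $G$ optimally for
all of them by dynamic programming: for $f\neq 0$ we have
$\chi_f(G)=1+\min_S\chi_{f-\mathbf{1}_S}(G)$, where $S$ ranges over the
non-empty stable sets on which $f$ is positive. \hfill$\Box$

\section{WVC for ($P_5$, bull)-free graphs}

\begin{theorem}\label{thm:bull-alg}
The WVC problem is polynomial for ($P_5$, bull)-free graphs.
\end{theorem}

The structure theorem below can also be derived from the result of
\cite{BH} quoted in the introduction.  We prove it directly.

\begin{theorem}\label{thm:bull}
Every prime ($P_5$, bull)-free graph $G$ that contains a triad has a
clique cutset.
\end{theorem}
\begin{proof}
Take $v$ and $B$ as in Lemma~\ref{lem:v}.  We show that $N(v)$, which
separates $v$ from $B$, is a clique.  First:
\begin{equation}\label{bu1}
\mbox{If $x$-$z$-$y$ is an induced path in $B$, no $u\in N(v)$ is mixed
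on $\{x,y\}$.}
\end{equation}
Indeed, $\{v,u,x,z,y\}$ would induce a bull if $u$ is adjacent to $z$,
and a $P_5$ if not.

Let $D$ be an anticomponent of $B$ with $|D|\ge 2$.  Some vertex of
$N(v)$ is mixed on two non-adjacent vertices of $D$, and by (\ref{bu1})
these have no common neighbor in $B$.  So $D=B$, that is, $B$ is
anticonnected.

Suppose that $N(v)$ has an anticomponent with at least two vertices.
Some vertex of $B$ is mixed on it.  Hence there are non-adjacent
$s,t\in N(v)$ for which the set $X=(B\cap N(s))\sm N(t)$ is non-empty.
Also $X\neq B$, because $t$ has a neighbor in $B$.  As $B$ is
anticonnected, there are non-adjacent vertices $x\in X$ and $y\in B\sm
X$.  A shortest path between them in $B$ has at least three edges by
(\ref{bu1}), and at most three since $G$ is $P_5$-free.  Call it
$x$-$p$-$q$-$y$.  By (\ref{bu1}), $q\in X$.  If $y$ is adjacent to
neither of $s,t$, then $y$-$q$-$s$-$v$-$t$ is an induced $P_5$.  If $y$
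is adjacent to $t$ only, then $x$-$s$-$v$-$t$-$y$ is an induced $P_5$.
If $y$ is adjacent to both, then $\{x,s,q,y,t\}$ induces a bull.  Since
$y\notin X$, there is no other case.
\end{proof}

\no{\it Proof of Theorem~\ref{thm:bull-alg}.}  Combine
Theorems~\ref{thm:red} and~\ref{thm:bull}. \hfill$\Box$

\section{WVC for (fork, bull)-free graphs}

\begin{theorem}\label{thm:fork-alg}
The WVC problem is polynomial for (fork, bull)-free graphs.
\end{theorem}

Call a stable set $I$ \emph{tight} if $|I|\ge 3$ and every vertex
outside $I$ has at most one non-neighbor in $I$.

\begin{theorem}\label{thm:fork}
Let $G$ be a prime (fork, bull)-free graph that contains a triad.  Then
$G$ is a path or a cycle, or $G$ has a tight stable set.
\end{theorem}
\begin{proof}
Excluding the fork and the bull means the following:
\begin{equation}\label{f1}
\longbox{If $a$-$b$-$c$-$d$ is an induced path, then every further
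vertex adjacent to $b$ or $c$ is adjacent to $a$ or $d$.}
\end{equation}
Take $v$ and $B$ as in Lemma~\ref{lem:v}.  For $u\in N(v)$, partition
$B$ into the non-empty \emph{levels} $L_1,\ldots,L_m$ of $u$, where
$L_i$ consists of the vertices at distance $i$ from $u$ in
$G[B\cup\{u\}]$.  We claim that:
\begin{equation}\label{f2}
\mbox{For $1\le i<m$, the set $L_{i+1}$ is a clique and is complete to
$L_i$.}
\end{equation}
Proof: Put $L_{-1}=\{v\}$ and $L_0=\{u\}$, and use induction on $i$.
Thus consecutive sets among $L_{-1},\ldots,L_i$ are complete to each
other.  Any $d\in L_{i+1}$ is the end of an induced path
$a$-$b$-$c$-$d$ with $a\in L_{i-2}$, $b\in L_{i-1}$ and $c\in L_i$.
Every other vertex of $L_i$ is adjacent to $b$ and not to $a$, so it is
adjacent to $d$ by (\ref{f1}).  Hence $L_{i+1}$ is complete to $L_i$.
Now every other vertex of $L_{i+1}$ is adjacent to $c$ and not to $a$,
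so it too is adjacent to $d$.  Thus (\ref{f2}) holds.

\medskip

First suppose that every $u\in N(v)$ has at most three levels.  Let $D$
be an anticomponent of $B$ with $|D|\ge 2$, and consider any $u\in
N(v)$ that is not complete to $D$.  By (\ref{f2}), a vertex of $L_2$ is
adjacent to all other vertices of $B$, so it is not in $D$.  Hence
$D\subseteq L_1\cup L_3$, and $D\sm N(u)=D\cap L_3$ is a component of
$D$.  It follows that every component of $D$ is homogeneous, and so is
a single vertex.  Therefore $D$ is stable, and each vertex of $N(v)$
has at most one non-neighbor in $D$.  Since $B\sm D$ is complete to
$D$, the stable set $D\cup\{v\}$ is tight.

Now suppose that some $u\in N(v)$ has $m\ge 4$ levels.  By (\ref{f2}),
$G[B]$ has diameter $m-1\ge 3$, attained exactly by the pairs with one
vertex in $L_1$ and the other in $L_m$.  Let $u'\in N(v)$ be any vertex
not complete to $B$.  It has at least four levels, since two or three
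levels would give diameter at most two.  So its first and last levels
are described by the same pairs, and $N(u')\cap B$ is $L_1$ or $L_m$.
Hence each $L_i$ is homogeneous, say $L_i=\{p_i\}$.

Partition $N(v)$ into sets $U$, $U'$ and $C$, whose vertices have
neighborhoods $\{p_1\}$, $\{p_m\}$ and $B$ in $B$, respectively.  If
$c\in C$ and $s\in U$ are non-adjacent, then $\{s,p_1,p_2,c,p_4\}$
induces a bull.  So $C$ is complete to $U$, and likewise to $U'$, and
hence to $V(G)\sm C$.  As $G$ is anticonnected, $C=\es$.  If $s\in U$
and $s'\in U'$ are adjacent, then $\{p_1,s,v,s',p_m\}$ induces a bull.
So $U$ and $U'$ are homogeneous, each has at most one vertex, and $G$
is a path or a cycle.
\end{proof}

The idea of removing a prescribed color class comes from \cite{KMP},
where the class is the triad of an induced $P_5$.  For tight sets it
takes one exchange.

\begin{lemma}\label{lem:tight}
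In a weighted bull-free graph, every tight stable set $I$ is a class of
some optimal weighted coloring.
\end{lemma}
\begin{proof}
Take an optimal weighted coloring.  If some class is contained in $I$,
enlarge it to $I$.  Otherwise, since $I$ is tight, every class has at
most one vertex in $I$.  Pick distinct $a,b,c\in I$, and classes
$\{a\}\cup S$ and $\{b\}\cup S'$ with $S,S'$ disjoint from $I$.  Then
$S$ is complete to $\{b,c\}$ and $S'$ is complete to $\{a,c\}$; in
particular $S\cap S'=\es$.  If $s\in S$ is adjacent to $s'\in S'$, then
$\{b,s,c,s',a\}$ induces a bull.  So $S\cup S'$ is stable, and we can
replace the two classes by $I$ and $S\cup S'$.
\end{proof}

The weighted coloring of cycles is well known (see \cite{NS}); again we
include the argument.

\begin{lemma}\label{lem:cycle}
An optimal weighted coloring of a cycle can be found in polynomial
time.
\end{lemma}
\begin{proof}
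Let the weights be $w_1,\ldots,w_\ell$ in cyclic order, with indices
modulo $\ell$.  Let $m=\lfloor\ell/2\rfloor$, and let $k$ be the
largest of $\lceil W/m\rceil$ and the sums $w_i+w_{i+1}$.  At least $k$
classes are needed, since a stable set has at most $m$ vertices.  For
integers $g_i$ with $0\le g_i\le k-w_i-w_{i+1}$, the sum
$\sum_i(w_i+g_i)$ takes every integer value from $W$ to $\ell k-W$.  As
$W\le mk\le \ell k-W$, we can greedily make it equal to $mk$.  Lay out
consecutive intervals of integers of lengths
$w_1,g_1,\ldots,w_\ell,g_\ell$, and give the $i$-th vertex the colors
in its interval of length $w_i$, taken modulo $k$.  Adjacent vertices
get disjoint sets of colors, because $w_i+g_i+w_{i+1}\le k$ and the
total length is a multiple of $k$.
\end{proof}

\no{\it Proof of Theorem~\ref{thm:fork-alg}.}  Let $G$ be a prime
(fork, bull)-free graph with a triad and no clique cutset.  Then $G$ is
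not a path, so by Theorem~\ref{thm:fork} it is a cycle or has a tight
stable set.  A tight stable set consists of any two of its vertices
together with their common non-neighbors, so we can find one by trying
all non-adjacent pairs.  By Lemmas~\ref{lem:tight} and~\ref{lem:cycle},
Theorem~\ref{thm:red} applies. \hfill$\Box$

\subsection*{Concluding remarks}

Theorems~\ref{thm:banner-alg}, \ref{thm:dart-alg}, \ref{thm:bull-alg}
and~\ref{thm:fork-alg} together give Theorem~\ref{thm:main}.  For
($P_5$, banner)-free and ($P_5$, bull)-free graphs, the algorithm
consists only of the two standard decompositions and maximum matching.
For ($P_5$, dart)-free graphs we have aimed at a short proof and claim
no gain in running time.  The constant $30$ comes from a crude count,
and the corresponding constant in \cite{KMP} is $18$.

\end{document}
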